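\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Bes}{\dot B^{\beta,\infty}_{\lambda,\infty}}
\newcommand{\TL}{\dot F^{\beta,\infty}_{\lambda,p}}

\begin{document}

\title{\Large\bf A Short Proof of the Commutator Characterization\\ of the Besov Space in the Bessel Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda>0$ and let $R$ be the Riesz transform of the Bessel operator $\triangle_\lambda$ on the half-line. We give a short proof of the theorem of Betancor, Duong, Lee, Li and Wick that $[b,R]$ maps $L^p$ boundedly into the Triebel--Lizorkin space $\TL$ exactly when $b$ lies in the Besov space $\Bes$. One direction is a single pointwise inequality. The other compares the medians of $b$ on three intervals and uses no duality.
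\end{abstract}

\section{Introduction and Statement of Main Results}

\subsection{Background}

Harmonic analysis for the operator
$$\triangle_\lambda=-\frac{d^2}{dx^2}-\frac{2\lambda}{x}\frac d{dx},\qquad \lambda>0,$$
on $\Rp=(0,\infty)$ with the measure $dm=x^{2\lambda}dx$, goes back to Muckenhoupt and Stein \cite{MS}. Its Riesz transform $R=R_{\triangle_\lambda}$ is the singular integral whose kernel with respect to $m$ is
\begin{equation}\label{kernel}
R(x,y)=-\frac{2\lambda}\pi\int_0^\pi
\frac{(x-y\cos\theta)(\sin\theta)^{2\lambda-1}}{(x^2+y^2-2xy\cos\theta)^{\lambda+1}}\,d\theta .
\end{equation}

On $\mathbb R^n$, Paluszy\'nski \cite{P} described H\"older functions through commutators with values in a Triebel--Lizorkin space. The Bessel analogue is the first main theorem of Betancor, Duong, Lee, Li and Wick \cite{BDLLW}. Their argument rests on the Lipschitz and mean oscillation descriptions of $\Bes$, and on the difference and mean oscillation descriptions of $\TL$. For the lower bound it also uses duality with $\dot F^{-\beta,1}_{\lambda,p'}$ and an estimate for a bump function in that space. Han, Lee, Li and Wick \cite{HLLW} take the same route to the lower bound in the Dunkl setting.

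\medskip
\noindent{\bf Question}: Can the theorem be read off directly from the kernel, without this theory?
\medskip

We show that it can.

\subsection{Main results}

Put $\Q=2\lambda+1$, $L^p=L^p(\Rp,dm)$ and $I(x,r)=(x-r,x+r)\cap\Rp$. Then
$$m(I(x,r))\sim r(x+r)^{2\lambda},\qquad
V(x,y):=|x-y|(x+y)^{2\lambda}\sim m(I(x,|x-y|)).$$
We write $M$ for the Hardy--Littlewood maximal operator of $m$. The space $\Lambda^\beta$ consists of the functions with $\|b\|_{\Lambda^\beta}=\sup_{x\ne y}|b(x)-b(y)|/|x-y|^\beta<\infty$. Functions that agree a.e.\ are identified.

\begin{defn}\label{spaces}
Let $0<\beta<1<p<\infty$, let $\{S_k\}_{k\in\mathbb Z}$ be an approximation to the identity, and set
$$D_k=S_k-S_{k+1},\qquad Gu=\sup_{k\in\mathbb Z}2^{k\beta}|D_ku|.$$
A distribution $u$ is in $\Bes$ if $\|u\|_{\Bes}=\sup Gu$ is finite, and in $\TL$ if $\|u\|_{\TL}=\|Gu\|_p$ is finite.
\end{defn}

Let $L^\infty_c$ denote the bounded functions of compact support. For locally integrable $b$ and $f\in L^\infty_c$, the function $[b,R]f=bRf-R(bf)$ is defined a.e. As usual, boundedness of a commutator on $L^p$ means the norm inequality on this dense class. The main theorem is \cite[Theorem 1.3]{BDLLW}.

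\begin{thm}\label{main}
Let $\lambda>0$, $1<p<\infty$, $0<\beta<1$, and let $b$ be a complex-valued locally integrable function. Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] $b\in\Bes$;
\item[\rm(b)] $[b,R]:L^p\to\TL$ is bounded.
\end{itemize}
Moreover, $\|b\|_{\Bes}\sim\|b\|_{\Lambda^\beta}\sim\|[b,R]\|_{L^p\to\TL}$.
\end{thm}

Besides the maximal and differentiation theorems, the proof quotes three facts: that Definition \ref{spaces} does not depend on $\{S_k\}$, that the maximal truncation of $R$ is bounded on $L^p$, and one tabulated integral. No lemma of \cite{BDLLW} is used.

Several ideas are borrowed. We measure smoothness by Haj\l asz's pointwise inequality \cite{Ha}. Its equivalence with the Triebel--Lizorkin norm is known \cite{Y,KYZ}; we obtain it in a few lines from a variant of the one-third trick for dyadic grids. The splitting in the upper bound is the classical one from H\"older estimates for singular integrals. Testing on level sets of $b$ is the median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}, which \cite{BDLLW} also uses. Absorbing an error by means of a large separation parameter appears in Hyt\"onen \cite{Hy}. What we add is the three-interval inequality of Lemma \ref{three}, and its use in both directions along a geometric sequence of intervals.

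The same estimates also give short proofs of the remaining results, \cite[Theorems 1.5, 1.7 and 1.8]{BDLLW}. Let $h_I$ be the $m$-average of $h$ over an interval $I$, let $\Omega(h,I)=(|h-h_I|)_I$, and let $\|h\|_{\rm BMO}=\sup_I\Omega(h,I)$. By $H^1$ we mean the atomic Hardy space of $(\Rp,|\cdot|,m)$.

\begin{thm}\label{endpoint}
Let $b\in{\rm BMO}$.
\begin{itemize}
\item[\rm(i)] $[b,R]:L^\infty_c\to{\rm BMO}$ is bounded if and only if
$$\sup_{0<4r<x_0}\log(x_0/r)\,\Omega(b,I(x_0,r))<\infty .$$
\item[\rm(ii)] $[b,R]$ extends from the span of the atoms to a bounded map $H^1\to L^1$ if and only if $b$ is constant.
\end{itemize}
\end{thm}

\begin{thm}\label{frac}
Let $0<\beta<1$, $1<p<q<\infty$ and $\frac1p-\frac1q=\frac\alpha\Q$. For $b\in\Bes$, the commutator $[b,\triangle_\lambda^{-\alpha/2}]:L^p\to\dot F^{\beta,\infty}_{\lambda,q}$ is bounded.
\end{thm}

Section 2 contains two preliminary lemmas, and Section 3 proves Theorem \ref{main}. Sections 4 and 5, which that proof does not need, treat Theorems \ref{endpoint} and \ref{frac}.

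\section{Preliminaries}

\subsection{Distributions and an Approximation to the Identity}

Distributions are functionals on the space of mean-zero test functions of Han, M\"uller and Yang \cite{HMY}, with exponents in the standard range $\beta<\beta_0,\gamma_0<1$. We need only that a test function of norm one is $O((1+x)^{-\Q-\gamma_0})$. By H\"older's inequality, a function $u$ therefore defines a distribution by integration whenever
\begin{equation}\label{growth}
(1+x)^{-\beta}u\in L^s\quad\text{for some }1<s\le\infty .
\end{equation}

The spaces in Definition \ref{spaces} are the same, with equivalent norms, for every approximation to the identity \cite[Section 5]{HMY}. In particular, we may use any symmetric kernels that vanish for $|x-y|\ge2^{1-k}$ and satisfy
$$\int S_k(x,y)\,dm(y)=1,\qquad
|\partial_x^i\partial_y^lS_k(x,y)|\lesssim\frac{2^{k(i+l)}}{m(I(x,2^{-k}))},\quad i,l\in\{0,1\}.$$
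Take a smooth $\phi\ge0$ supported in $[-\frac35,\frac35]$ with $\sum_{j\in\mathbb Z}\phi(t-j)=1$. Put $\phi_{k,j}(x)=\phi(2^kx-j)$ and
$$S_k(x,y)=\sum_{j\ge0}\frac{\phi_{k,j}(x)\phi_{k,j}(y)}{\int\phi_{k,j}\,dm}.$$
The conditions hold because $\sum_{j\ge0}\phi_{k,j}=1$ on $\Rp$, and $\int\phi_{k,j}\,dm\sim m(I(x,2^{-k}))$ for $x$ in the support of $\phi_{k,j}$. The point of this choice is that $S_ku$ is \emph{constant} on every interval that avoids
$$T_k=\big\{x:\ \operatorname{dist}(2^kx,\tfrac12+\mathbb Z)<\tfrac1{10}\big\}.$$

Call $g\ge0$ a \emph{gradient} of $u$ if, for all $x,x'$ outside a null set,
\begin{equation}\label{grad}
|u(x)-u(x')|\le|x-x'|^\beta\big(g(x)+g(x')\big).
\end{equation}

\begin{lem}\label{pointwise}
Let $u$ be $m$-integrable on bounded intervals. Then $C\,Gu$ is a gradient of $u$, and $Gu\lesssim Mg$ a.e.\ for every gradient $g$ of $u$. In particular, $u\in\Bes$ if and only if $u\in\Lambda^\beta$, with comparable norms.
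\end{lem}

\begin{proof}
Let $x<x'$ be Lebesgue points of $u$, and choose $k$ with $\frac1{20}<2^k(x'-x)\le\frac1{10}$. The open sets $T_k$ and $T_{k+1}$ are at distance $(\frac14-\frac1{10}-\frac1{20})2^{-k}=\frac1{10}2^{-k}$, so $[x,x']$ avoids one of them. Hence $S_lu(x)=S_lu(x')$ for $l=k$ or $l=k+1$. Since $S_iu\to u$ at Lebesgue points,
$$|u(x)-u(x')|\le\sum_{i\ge l}\big(|D_iu(x)|+|D_iu(x')|\big)
\lesssim|x-x'|^\beta\big(Gu(x)+Gu(x')\big).$$
Conversely, if $g$ is a gradient, then for a.e.\ $x$,
$$|D_ku(x)|=\Big|\int D_k(x,y)\big(u(y)-u(x)\big)\,dm(y)\Big|
\lesssim2^{-k\beta}\big(g(x)+Mg(x)\big)\lesssim2^{-k\beta}Mg(x).$$
The last assertion is the case of constant gradients, since $D_ku$ is continuous and functions in $\Lambda^\beta$ satisfy \eqref{growth}.
\end{proof}

\subsection{The Riesz Transform and Its Kernel}

The operator $R$ is a principal value Calder\'on--Zygmund operator on $(\Rp,|\cdot|,m)$ \cite{BCN,BFMR}. By Cotlar's inequality \cite[Chapter I, \S7]{St}, the maximal truncation
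$$R_*f(x)=\sup_{r>0}\Big|\int_{|x-y|>r}R(x,y)f(y)\,dm(y)\Big|$$
is bounded on $L^p$ for $1<p<\infty$. The following bounds are familiar near the diagonal and far from it (see, for example, \cite{BHNV}). A power series gives them everywhere at once.

\begin{lem}\label{size}
For $x\ne y$, the kernel $R(x,y)$ has the sign of $y-x$, and
$$|R(x,y)|\sim\frac x{x+y}\,\frac1{V(x,y)},\qquad
|\partial_xR(x,y)|\lesssim\frac1{|x-y|\,V(x,y)}.$$
\end{lem}

\begin{proof}
By \cite[3.665(2)]{GR}, for $0\le t<1$,
$$\frac1\pi\int_0^\pi\frac{(\sin\theta)^{2\lambda-1}\,d\theta}{(1+t^2-2t\cos\theta)^\lambda}
=\sum_{n\ge0}a_nt^{2n},\qquad
a_n=\frac{\Gamma(n+\lambda)\Gamma(n+\frac12)}{\pi\,\Gamma(n+\lambda+\frac12)\,n!}\sim\frac1{n+1}.$$
Let $t=\min(x,y)/\max(x,y)$. The kernel \eqref{kernel} is the $x$-derivative of $\max(x,y)^{-2\lambda}\sum a_nt^{2n}$, so
\begin{equation}\label{series}
R(x,y)=\begin{cases}
y^{-\Q}\sum_{n\ge1}2na_nt^{2n-1},&x<y,\\[3pt]
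-x^{-\Q}\sum_{n\ge0}(2n+2\lambda)a_nt^{2n},&x>y.
\end{cases}
\end{equation}
All coefficients are comparable to $1$, so the two sums are comparable to $t/(1-t)$ and $1/(1-t)$ respectively. One more derivative gives $|\partial_xR|\lesssim\max(x,y)^{-\Q-1}(1-t)^{-2}$. It remains to note that $1-t\sim|x-y|/(x+y)$.
\end{proof}

\section{The Besov Space via the Commutator: Proof of Theorem \ref{main}}

By Lemma \ref{pointwise}, condition (a) says that $b\in\Lambda^\beta$.

\begin{proof}[Proof of {\rm(a)} $\Rightarrow$ {\rm(b)}]
Let $\|b\|_{\Lambda^\beta}\le1$ and $f\in L^p$. Summing over dyadic annuli gives, for all $x,r>0$,
\begin{equation}\label{annuli}
\int\min\Big\{1,\frac r{|x-y|}\Big\}\frac{|x-y|^\beta}{V(x,y)}\,|f(y)|\,dm(y)\lesssim r^\beta Mf(x).
\end{equation}
By Lemma \ref{size} and the case $r=x$, the integral
$$u(x):=[b,R]f(x)=\int\big(b(x)-b(y)\big)R(x,y)f(y)\,dm(y)$$
converges absolutely a.e., and $|u(x)|\lesssim x^\beta Mf(x)$. Thus $u$ satisfies \eqref{growth}.

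Now put $r=|x-x'|$ and $B=I(x,2r)$. Then
\begin{equation}\label{split}
\begin{aligned}
u(x)-u(x')={}&\int_B\big(b(x)-b(y)\big)R(x,y)f(y)\,dm(y)\\
&-\int_B\big(b(x')-b(y)\big)R(x',y)f(y)\,dm(y)\\
&+\int_{B^c}\big(b(x')-b(y)\big)\big(R(x,y)-R(x',y)\big)f(y)\,dm(y)\\
&+\big(b(x)-b(x')\big)\int_{B^c}R(x,y)f(y)\,dm(y).
\end{aligned}
\end{equation}
On $B$ we have $|x'-y|\le3r$. On $B^c$ we have $|x'-y|\sim|x-y|$ and, by Lemma \ref{size}, $|R(x,y)-R(x',y)|\lesssim r/(|x-y|V(x,y))$. So \eqref{annuli} bounds the first three terms by $Cr^\beta(Mf(x)+Mf(x'))$. The fourth is at most $r^\beta R_*f(x)$. Hence $C(Mf+R_*f)$ is a gradient of $u$, and Lemma \ref{pointwise} gives $\|u\|_{\TL}\lesssim\|f\|_p$.
\end{proof}

For the converse, let $N$ be the norm of the commutator. By Lemma \ref{pointwise},
\begin{equation}\label{test}
[b,R]\chi_E\ \text{ has a gradient $g$ with }\ \|g\|_p\lesssim N\,m(E)^{1/p}
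\end{equation}
for every measurable subset $E$ of a compact interval. This is all that we use. Since $R$ is real, \eqref{test} passes to the real and imaginary parts of $b$, so we assume that $b$ is real. For each compact interval $I\subset\Rp$, fix a median $c_I$ of $b$: each of $\{b\ge c_I\}$ and $\{b\le c_I\}$ contains at least half of the $m$-measure of $I$.

\begin{lem}\label{three}
Let $X,Y,Z\subset\Rp$ be disjoint compact intervals, each of measure at least $\mu>0$, and let $\ell=\operatorname{diam}(X\cup Z)$. Suppose that
$$|R(x,y)|\ge\kappa>0,\qquad 0\le\frac{R(z,y)}{R(x,y)}\le\varepsilon\le1
\qquad(x\in X,\ y\in Y,\ z\in Z).$$
Then
$$|c_X-c_Y|\le\varepsilon\,|c_Z-c_Y|+\frac{CN\ell^\beta}{\kappa\mu}.$$
\end{lem}

\begin{proof}
Replacing $b$ by $\pm(b-c_Y)$, we may assume $c_X\ge c_Y=0$. We may also assume that $\delta:=c_X-\varepsilon|c_Z|>0$. Set
$$X'=X\cap\{b\ge c_X\},\qquad E=Y\cap\{b\le0\},\qquad Z'=Z\cap\{b\le c_Z\}.$$
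For $x\in X'$, $y\in E$, $z\in Z'$ and $\theta=R(z,y)/R(x,y)$,
$$\big(b(x)-b(y)\big)-\theta\big(b(z)-b(y)\big)=b(x)-\theta b(z)-(1-\theta)b(y)\ge\delta .$$
Multiply by $R(x,y)$, which has constant sign on $X\times Y$, and integrate over $y\in E$. With $u=[b,R]\chi_E$ and $g$ from \eqref{test}, this gives
$$\delta\kappa\,m(E)\le|u(x)-u(z)|\le\ell^\beta\big(g(x)+g(z)\big)$$
for a.e.\ $x\in X'$ and $z\in Z'$. The sets $X'$, $Z'$ and $E$ have measure at least $\mu/2$. Averaging in $x$ and $z$ and using H\"older's inequality, we get
$$\delta\kappa\lesssim N\ell^\beta\mu^{-1/p}m(E)^{1/p-1}\lesssim N\ell^\beta/\mu .\qedhere$$
\end{proof}

\begin{proof}[Proof of {\rm(b)} $\Rightarrow$ {\rm(a)}]
Let $x_0$ be a Lebesgue point of $b$, and let $I\subset[x_0+r,x_0+3r]$ be a compact interval of length $r$. It suffices to prove
\begin{equation}\label{goal}
|b(x_0)-c_I|\lesssim Nr^\beta .
\end{equation}
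Indeed, if $x$ and $x+r$ are Lebesgue points, then $I=[x+2r,x+3r]$ serves for both, so $|b(x)-b(x+r)|\lesssim Nr^\beta$.

Let $A\ge6$, to be fixed below. For $j\in\mathbb Z$ put
$$I_j=x_0+A^j(I-x_0),\qquad r_j=A^jr,\qquad c_j=c_{I_j},\qquad v_j=r_j(x_0+r_j)^{2\lambda}.$$
Then $m(I_j)\sim v_j$ and $A\le v_{j+1}/v_j\le A^\Q$. If $s\in I_i$ and $t\in I_j$ with $i<j$, then $r_j/2\le t-s\le3r_j$. So Lemma \ref{size} gives, with constants independent of $A$,
$$-R(t,s)\sim\frac1{v_j},\qquad R(s,t)\sim\frac{x_0+r_i}{x_0+r_j}\,\frac1{v_j}.$$
We apply Lemma \ref{three} to $X=I_j$ and its two neighbours, in either order.

\smallskip
Case (1): $Y=I_{j-1}$ and $Z=I_{j+1}$. For every $j$,
$$\frac{R(z,y)}{R(x,y)}\sim\frac{v_j}{v_{j+1}}\le\frac1A .$$

Case (2): $Y=I_{j+1}$ and $Z=I_{j-1}$. For $j$ so large that $r_{j-1}\ge x_0$,
$$\frac{R(z,y)}{R(x,y)}\sim\frac{x_0+r_{j-1}}{x_0+r_j}\le\frac2A .$$

In both cases we can take $\varepsilon=C_\lambda/A$ and $\kappa\mu\gtrsim A^{-2\Q-1}$, and we have $\ell\le3Ar_j$. Since $\beta<1$, we can fix $A=A(\lambda,\beta)$ with $\varepsilon(1+A^\beta)\le\frac12$. Writing $d_j=|c_j-c_{j-1}|/r_j^\beta$, we then have $\varepsilon|c_{j+1}-c_{j-1}|\le\frac12\max(d_j,d_{j+1})\,r_j^\beta$. The two cases yield
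\begin{align}
d_j&\le\tfrac12\max(d_j,d_{j+1})+C_1N\qquad\text{for all }j,\label{down}\\
d_{j+1}&\le\tfrac12\max(d_j,d_{j+1})+C_1N\qquad\text{for all large }j,\label{up}
\end{align}
where $C_1=C_1(\lambda,\beta,p)$. Together these give $d_j\le2C_1N$ for all large $j$. By \eqref{down} and downward induction, the same bound holds for every $j$.

Finally, $|c_j-b(x_0)|\le2\,(|b-b(x_0)|)_{I_j}\to0$ as $j\to-\infty$, because $x_0$ is a Lebesgue point. Therefore
$$|c_I-b(x_0)|\le\sum_{j\le0}d_jr_j^\beta\lesssim Nr^\beta .$$
This is \eqref{goal}, and Theorem \ref{main} is proved.
\end{proof}

\begin{rem}
A lower bound for the kernel on one pair of intervals would not suffice, because the target norm ignores constants. On $\mathbb R$, with kernel $1/(x-y)$ and $b(x)=x$, the commutator sends $f$ to the constant $\int f$. The vanishing of $R(x,y)$ as $x\to0$, used in Case (2), excludes such behaviour without any growth assumption on $b$. The one-scale argument in \cite[Section 3]{BDLLW} passes from $|\int_I|$ to $|\int_{I_i}|$ for subsets $I_i\subset I$, although the sign of the integrand is known only on $I_i$. The proof above needs no such step.
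\end{rem}

\section{Endpoint Results}

As in \cite{BDLLW}, the underlying reduction is that of Harboure, Segovia and Torrea \cite{HST}.

\begin{proof}[Proof of Theorem \ref{endpoint}]
Assume $\|b\|_{\rm BMO}\le1$.

(i) Every bounded open interval is $I=I(x_0,r)$ with $r\le x_0$. Put $2^jI=I(x_0,2^jr)$ and $\tau(h)=\int_{(2I)^c}R(x_0,y)h(y)\,dm(y)$. For $h\in L^2$, apply the $L^2$ bound for $R$ to $h\chi_{2I}$ and Lemma \ref{size} to the rest. This gives
$$\big(|Rh-\tau(h)|^2\big)_I^{1/2}\lesssim\sum_{j\ge1}2^{-j}\big(|h|^2\big)_{2^jI}^{1/2}.$$
Let $f\in L^\infty_c$ with $|f|\le1$. The right side is $O(1)$ for $h=f$ and, by the John--Nirenberg inequality, for $h=(b-b_I)f$. Since $[b,R]f=(b-b_I)Rf-R((b-b_I)f)$, the Cauchy--Schwarz inequality gives
$$\Omega([b,R]f,I)=|\tau(f)|\,\Omega(b,I)+O(1).$$
The supremum of $|\tau(f)|$ over such $f$ is $L=\int_{(2I)^c}|R(x_0,y)|\,dm(y)$. By Lemma \ref{size}, the region $|y-x_0|>x_0/2$ contributes $O(1)$ to $L$, and elsewhere $|R(x_0,y)|y^{2\lambda}\sim|y-x_0|^{-1}$. Thus $1+L\sim1+\log(x_0/r)$, which proves (i).

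(ii) Let $h$ be bounded, of mean zero and supported in $(0,T)$, so that $h$ is a multiple of an atom. By \eqref{series}, for $x>2T$,
$$[b,R]h(x)=2\lambda a_0\,x^{-\Q}\int bh\,dm+O\big((1+|b(x)|)\,x^{-\Q-2}\big),$$
with a constant independent of $x$. The error is $m$-integrable on $(2T,\infty)$, because the average of $|b|$ over $(0,2^jT)$ is $O(j)$. The function $x^{-\Q}$ is not. So boundedness forces $\int bh\,dm=0$ for all such $h$, and $b$ is constant. The converse is trivial.
\end{proof}

\section{The Fractional Integral: Proof of Theorem \ref{frac}}

The operator $J=\triangle_\lambda^{-\alpha/2}$ is bounded from $L^p$ to $L^q$ and has the positive kernel
$$K(x,y)=c_{\lambda,\alpha}\int_0^\pi|x-ye^{i\theta}|^{\alpha-\Q}(\sin\theta)^{2\lambda-1}\,d\theta;$$
see \cite[Section 2.1]{NS}.

\begin{proof}[Proof of Theorem \ref{frac}]
Let $\|b\|_{\Lambda^\beta}\le1$, $f\in L^\infty_c$ and $u=[b,J]f$. Then $|u|\le C_f(1+x)^\beta J|f|$, so $u$ satisfies \eqref{growth}. The distance $|x-ye^{i\theta}|$ is $1$-Lipschitz in $x$ and at least $|x-y|$. Hence, with $r=|x-x'|$,
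$$|K(x,y)-K(x',y)|\lesssim\frac r{|x-y|}K(x,y)\qquad\text{if }|x-y|\ge2r .$$
Use \eqref{split} with $K$ in place of $R$. Since $r|x-y|^{\beta-1}\le r^\beta$ on $B^c$, each of the four terms is at most $Cr^\beta(J|f|(x)+J|f|(x'))$. So $CJ|f|$ is a gradient of $u$, and Lemma \ref{pointwise} gives $\|Gu\|_q\lesssim\|J|f|\|_q\lesssim\|f\|_p$.
\end{proof}

\end{document}
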